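\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[The cubes are a spectrum]{The cubes are a spectrum: the dual Fuglede problem for frequency sets of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be a prescribed set of frequencies. We ask whether $\{e^{2\pi i\la x}\}_{\la\in\La}$ is an orthonormal basis of $L^2(\mu)$ for some probability measure $\mu$. For $\La=\{n^k:n\ge0\}$ we prove that this happens if and only if $\La$ tiles $\Z$, and if and only if $k\ge3$. The measure can be chosen with Fourier decay $|\xi|^{-1/(2k)+\ep}$, and this exponent is optimal. For a random set with non-increasing selection probabilities $p_n$, both properties are almost surely equivalent to $\sum p_n^2<\infty$. Every increasing sequence whose gaps tend to infinity gives a Riesz basis for some singular measure. We also construct a set that tiles $\Z$ and is a spectrum of no measure.
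\end{abstract}
\maketitle

\section{Introduction}

Write $e_\la(x)=e^{2\pi i\la x}$ and $E(\La)=\{e_\la:\la\in\La\}$. When $E(\La)$ is an orthonormal basis of $L^2(\mu)$ for a Borel probability measure $\mu$, one calls $\mu$ a {\it spectral measure} and $\La$ a {\it spectrum} of $\mu$. Fuglede \cite{F} conjectured that normalized Lebesgue measure on a set is spectral exactly when the set tiles by translations. This is now known to fail in every dimension $d\ge2$ \cite{T,KM,Z}. Jorgensen and Pedersen \cite{JP2} proposed a companion statement about the frequencies.

\medskip
{\bf Conjecture (Dual spectral set conjecture):} A set $\La\subset\R^d$ is a spectrum of some set of finite positive measure if and only if some such set tiles $\R^d$ with $\La$ as its set of translations.
\medskip

The first singular continuous spectral measure was found in \cite{JP1}, and the link with tiling has since been pursued for measures. Gabardo and Lai \cite{GL} formulated a generalized Fuglede conjecture. They proved that if $\mu*\nu$ is Lebesgue measure on $[0,1]$, then $\mu$ and $\nu$ have spectra whose direct sum is $\Z$. An, Li and Zhang \cite{ALZ} verified the generalized conjecture for Cantor--Moran measures with consecutive digits, by showing that every spectrum splits along the digit structure. An, Fu and Jiang \cite{AFJ} studied the dual conjecture for self-replicating sets $\La={\mathcal D}+N\La$. Lai, Shi and Xie \cite{LSX} constructed spectral Salem measures, which answers a question of Li and Liu \cite{LL}. A fixed fractal measure can also have very sparse spectra \cite{DHL,AL}. In these works the frequencies are generated from digit expansions, together with the measure or after it.

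Here the frequencies come first. Throughout, $\La=\{\la_1<\la_2<\cdots\}\subset\R$ is infinite and uniformly discrete, and
$$\Delta=\La-\La .$$
We call $\La$ a {\it spectrum} if it is a spectrum of some probability measure on $\R$. We call it a {\it tiling set} if the translates $T+\la$ of some measurable set $T$, possibly of infinite measure, partition $\R$ up to null sets. For $\La\subset\Z$ this is equivalent to $A\oplus\La=\Z$ for some $A\subset\Z$. The dual Fuglede problem for measures is then to decide which sets are spectra, and whether they are the tiling sets. Our main theorem solves it for the perfect powers.

\begin{theo}\label{th1}
Let $k\ge1$ be an integer and $\La_k=\{n^k:n=0,1,2,\ldots\}$. The following are equivalent.

{\rm(i)} $\La_k$ is a spectrum.

{\rm(ii)} $\La_k$ is a tiling set.

{\rm(iii)} $k\ge3$.

\noindent In this case $\La_k$ is a spectrum of a singular continuous measure $\mu$ on $[0,1]$ such that
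$$|\wh\mu(\xi)|\le C_\ep|\xi|^{-\frac1{2k}+\ep}\quad\text{for every }\ep>0 .$$
No measure with spectrum $\La_k$ has a decay exponent larger than $\frac1{2k}$.
\end{theo}

Whether polynomial values can tile $\Z$ is a question of Erd\H os and Graham \cite{EG} (Problem 477 in Bloom's list of Erd\H os problems). A greedy construction combined with estimates of Heath-Brown \cite{HB} has recently been used on that problem for high powers. We use the same idea and claim no priority for statement (ii).

The change between squares and cubes reflects a threshold that can be located exactly for random sets.

\begin{theo}\label{th2}
Let $1\ge p_1\ge p_2\ge\cdots$ with $\sum p_n=\infty$, and put each integer $n\ge1$ into $\La$ independently with probability $p_n$. The following hold almost surely.

{\rm(i)} If $\sum p_n^2=\infty$, then $\La$ is neither a spectrum nor a tiling set.

{\rm(ii)} If $\sum p_n^2<\infty$, then $\La$ is both.

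{\rm(iii)} If $p_n=n^{\alpha-1}$ with $0<\alpha<\frac12$, then $\La$ is a spectrum of a measure on $[0,1]$ with $|\wh\mu(\xi)|\le C_\ep|\xi|^{-\alpha/2+\ep}$ for every $\ep>0$. The exponent $\alpha/2$ is optimal.
\end{theo}

Both theorems come from general criteria. For a finite set $B\subset\Z$, let $\sigma_{r,s}=\sigma^B_{r,s}$ be the law of $X_1+\cdots+X_r-Y_1-\cdots-Y_s$, where the variables are independent and uniform on $B$. Let $0<\alpha<1$. We say that $\La\subset\Z$ is {\it $\alpha$-pseudorandom} if for every $0<\beta<\alpha$ there are $\delta>0$, a sequence $R\to\infty$, and sets $B\subset\La\cap[1,R]$ with $\#B\ge R^\beta$, such that
\begin{equation}\label{PR}
\sigma^B_{r,s}(\Delta+c)=O_{r,s,c}(R^{-\delta})
\end{equation}
for all integers $r\ge s\ge0$ and $c$ with $r\ge1$, apart from two cases:
\begin{equation}\label{exc}
r+s=1\text{ and }c\in\La;\qquad r+s=2\text{ and }c=0 .
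\end{equation}

\begin{theo}\label{th3}
Every $\alpha$-pseudorandom set is a spectrum of a singular continuous measure $\mu$ on $[0,1]$ with $|\wh\mu(\xi)|\le C_\ep|\xi|^{-\alpha/2+\ep}$ for every $\ep>0$.
\end{theo}

Less is needed if no decay is required. We say that $\La\subset\R$ is {\it free} if for every $R$ there is $\la\in\La$ with $\la>R$ such that
\begin{equation}\label{free}
a,b\in\La,\quad|a-b-\la|\le R\quad\Longrightarrow\quad a=\la .
\end{equation}

\begin{theo}\label{th4}
{\rm(i)} A free set is both a spectrum and a tiling set.

{\rm(ii)} Suppose that $\la_{n+1}-\la_n\to\infty$, and let $0<\eta\le\frac12$. Then $E(\La)$ is a Riesz basis of $L^2(\mu)$, with bounds $1-\eta$ and $1+\eta$, for some probability measure $\mu$.

In both cases the measure is singular continuous. If $\La\subset\Z$, it can be taken on $[0,1]$.
\end{theo}

Part (ii) has no arithmetic hypothesis. It applies to the squares, and to $\{n^\theta\}$ for every real $\theta>1$. Finally, the two properties are not equivalent in general.

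\begin{theo}\label{th5}
There is a set of positive integers that tiles $\Z$ and is not a spectrum of any probability measure.
\end{theo}

The tile in Theorem \ref{th5} has infinite measure, so the theorem does not bear on the original conjecture in \cite{JP2}.

Let us describe the method. We keep a density $w$ for which $E(\La)$ is orthonormal, and take a function $g$ orthogonal to $E(\La)$ in $L^2(w)$. In the manner of a Riesz product, we multiply $w$ by $1+\bar gh+g\bar h$, where $h$ has large frequencies in $\La$. This makes $g$ correlate with $E(\La)$. Since $g\perp E(\La)$, the new Fourier coefficients vanish at the differences between large and small elements of $\La$. A single exponential $h$ gives Theorem \ref{th4}. For power decay, $h$ must be spread over many frequencies, and the multiplier is then no longer positive. We take $h$ Gaussian, restore positivity by adding higher Wiener chaos, and remove the part of the result that lies on $\Delta$. Condition \eqref{PR} makes that part uniformly small.

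Section 2 contains necessary conditions and Gaussian estimates. Theorems \ref{th3} and \ref{th4} are proved in Sections 3 and 4, and Theorems \ref{th1} and \ref{th2} in Section 5. Section 6 contains the proof of Theorem \ref{th5} and some questions.

\section{Notations and Preliminaries}

We put $\wh\mu(\xi)=\int e_{-\xi}\,d\mu$, so that $\langle e_a,e_b\rangle_\mu=\wh\mu(b-a)$. Thus $E(\La)$ is orthonormal exactly when $\wh\mu=0$ on $\Delta\setminus\{0\}$. The {\it residual} of $f\in L^2(\mu)$ is $f$ minus its orthogonal projection onto the closed span of $E(\La)$.

We identify $\T=\R/\Z$ with $[0,1)$. If $\La\subset\Z$, reducing $\mu$ modulo $1$ preserves the Gram matrix of $E(\La)$. It also preserves completeness, because the new $L^2$ space embeds isometrically in the old one.

\subsection{Necessary conditions}
Parts (ii) and (iii) below are known in substance \cite{HLL,ILLW}.

\begin{lem}\label{nec}
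{\rm(i)} If $\La-c\subset\Delta$ for some $c\notin\La$, then $\La$ is neither a spectrum nor a tiling set.

{\rm(ii)} If $E(\La)$ is a Riesz basis of $L^2(\mu)$, then $\mu$ is singular continuous.

{\rm(iii)} Let $\La\subset[0,\infty)$ be a spectrum of $\mu$ with $\#(\La\cap[0,R])=O(R^\alpha)$. If $\wh\mu(\xi)=O(|\xi|^{-\gamma})$, then $\gamma\le\alpha/2$.
\end{lem}

\begin{proof}
(i) If $E(\La)$ is orthonormal, then $e_c$ is orthogonal to it. If the sets $T+\la$ are essentially disjoint, then $T+c$ is essentially disjoint from all of them.

(ii) The indicator of an atom would violate the upper frame inequality. Suppose that $\mu$ has an absolutely continuous part. Then there is a set $F$ with $\mu(F)>0$ such that $\mu|_F$ has a density $u\in L^2(\R)$. The lower frame inequality for $e_\xi{\bf 1}_F$ gives $\sum_\la|\wh u(\la-\xi)|^2\ge c>0$ for all $\xi$. Integration over $[-L-1,-L]$ gives $c\le C\int_{\la_1+L}^\infty|\wh u|^2$, which is false for large $L$.

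(iii) Parseval's identity gives $1=\sum_\la|\wh\mu(\la+m)|^2\le C\sum_\la(\la+m)^{-2\gamma}$. If $2\gamma>\alpha$, the right side tends to $0$ as $m\to+\infty$.
\end{proof}

\subsection{Gaussian polynomials}
The complex Hermite polynomials are defined by
\begin{equation}\label{gen}
\exp(\bar u\zeta+u\bar\zeta-|u|^2)=\sum_{r,s\ge0}\frac{\bar u^ru^s}{r!\,s!}H_{r,s}(\zeta).
\end{equation}
Thus $H_{s,r}=\overline{H_{r,s}}$, $H_{r,0}=\zeta^r$, $H_{1,1}=|\zeta|^2-1$ and $H_{2,2}=|\zeta|^4-4|\zeta|^2+2$. They form a basis of the polynomials in $\zeta,\bar\zeta$, orthogonal for the standard complex Gaussian law. We use two standard facts \cite{J}. First, if $\zeta,\zeta'$ are jointly circular standard complex Gaussians with $\EE\zeta\overline{\zeta'}=\Gamma$, then
$$\EE H_{r,s}(\zeta)\overline{H_{r,s}(\zeta')}=r!\,s!\,\Gamma^r\overline\Gamma^s.$$
Second, a polynomial $X$ of degree at most $j$ in any number of Gaussian variables satisfies $\|X\|_q\le C_{j,q}\|X\|_2$ for every $q<\infty$.

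For $B\subset\Z\cap[1,R]$, let $\zeta_\la$ be independent standard complex Gaussians, and put
\begin{equation}\label{h}
h=(\#B)^{-1/2}\sum_{\la\in B}\zeta_\la e_\la,\qquad Z_{r,s}(x)=H_{r,s}(h(x)).
\end{equation}
Let $\Pi_S$ denote the Fourier projection onto $S\subset\Z$.

\begin{lem}\label{gauss}
Let $r+s\ge1$ and $\ep>0$. With $C=C(r,s,\ep)$,
$$\EE\|\Pi_SZ_{r,s}\|_\infty\le CR^\ep\sigma_{r,s}(S)^{1/2},\qquad \EE\sup_m|\wh Z_{r,s}(m)|\le CR^\ep(\#B)^{-1/2}.$$
\end{lem}

\begin{proof}
The first fact gives
$$\EE Z_{r,s}(x)\overline{Z_{r,s}(y)}=r!\,s!\sum_m\sigma_{r,s}(m)e_m(x-y).$$
So the Fourier coefficients of $Z_{r,s}$ are orthogonal random variables with second moments $r!\,s!\,\sigma_{r,s}(m)$. In particular $\EE|\Pi_SZ_{r,s}(x)|^2=r!\,s!\,\sigma_{r,s}(S)$ for every $x$.

The trigonometric polynomial $P=\Pi_SZ_{r,s}$ has degree $O(R)$, so $\|P\|_\infty\le CR^{1/q}\|P\|_{L^q(\T)}$ by Nikolskii's inequality. Take $q>1/\ep$ and apply the second fact at each $x$. This proves the first bound. For the second, dominate the supremum by the $\ell^q$ norm of the $O(R)$ coefficients and use $\sigma_{r,s}(m)\le1/\#B$.
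\end{proof}

\section{Proof of Theorem \ref{th3}}

In this section $\La$ is $\alpha$-pseudorandom. We call a trigonometric polynomial $w>0$ on $\T$ {\it admissible} if $\wh w(0)=1$ and $\wh w=0$ on $\Delta\setminus\{0\}$. For such $w$, the residual in $L^2(w)$ of a trigonometric polynomial is again a trigonometric polynomial.

We first construct a positive multiplier whose terms of order at most two avoid the cases \eqref{exc}.

\begin{lem}\label{pos}
Let $w$ be admissible, and let $g$ be a trigonometric polynomial with $\|g\|_w\le1$. There is a real-valued finite sum
$$\rho(x,\zeta)=\sum_{r,s}a_{r,s}(x)H_{r,s}(\zeta)\ge\tfrac1{64}\qquad(x\in\T,\ \zeta\in{\mathbb C}),$$
whose coefficients are trigonometric polynomials, such that
$$a_{0,0}=1,\qquad a_{1,0}=\bar g/12,\qquad\int a_{r,s}w=0\quad\text{if }r+s=2 .$$
\end{lem}

\begin{proof}
Put $u=g/6$ and $Q_L=\sum_{j\le L}(\bar u\zeta-|u|^2/2)^j/j!$. As $L\to\infty$, the function $|Q_L|^2$ converges to \eqref{gen} in the Gaussian $L^2$ norm, uniformly in $x$. Let $V_L$ be the part with $r+s\le2$ of the Hermite expansion of \eqref{gen} minus $|Q_L|^2$. It is real, its coefficients are trigonometric polynomials, and $|V_L|\le\frac1{32}(1+|\zeta|^2)$ for large $L$. Fix such an $L$.

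Let
$$Y(\zeta)=\int\Big(|u|^2H_{1,1}(\zeta)+{\rm Re}(\bar u^2\zeta^2)\Big)w\,dx$$
be the $w$-average of the second order part of \eqref{gen}. Since $\|u\|_w^2\le\frac1{36}$, we have $|Y|\le\frac1{16}(1+|\zeta|^2)$. Define
$$\rho=\tfrac12\Big(|Q_L|^2+V_L-Y+1+\tfrac14H_{2,2}\Big).$$
By \eqref{gen}, its coefficients of order at most two are as required. With $t=|\zeta|^2$ we have
$$1+\tfrac14H_{2,2}=\tfrac14(t^2-4t+6)\ge\tfrac18(1+t),$$
because $2t^2-9t+11>0$. Hence $\rho\ge\frac12(\frac18-\frac1{16}-\frac1{32})=\frac1{64}$.
\end{proof}

\begin{lem}\label{step}
Let $w$ be admissible, and let $g$ be a trigonometric polynomial orthogonal to $E(\La)$ in $L^2(w)$, with $0<D=\|g\|_w^2\le1$. Let $K>0$ and $0<\gamma<\alpha/2$. There is an admissible $w'$ such that

{\rm(a)} $\wh{w'}(m)=\wh w(m)$ for $|m|\le K$;

{\rm(b)} $|\wh{w'}(m)-\wh w(m)|\le|m|^{-\gamma}$ for $m\ne0$;

{\rm(c)} the residual of $g$ in $L^2(w')$ has squared norm at most $D-D^2/200$.
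\end{lem}

\begin{proof}
Enlarge $K$ so that $[-K,K]$ contains the frequencies of $|g|^2$. Fix $2\gamma<2\gamma'<\beta<\alpha$. Take $R$ and $B$ as in \eqref{PR}, $h$ as in \eqref{h}, and $\rho$ from Lemma \ref{pos}. The function $\rho$ does not depend on $R$. All limits below are in probability, as $R\to\infty$.

Write $a_{r,s}w=\sum_cb_{r,s}(c)e_{-c}$, and put
\begin{equation}\label{v}
v(x)=w(x)\big(\rho(x,h(x))-1\big)=\sum_{r+s\ge1}\sum_cb_{r,s}(c)e_{-c}(x)Z_{r,s}(x).
\end{equation}
The number of terms and the constants $b_{r,s}(c)$ are independent of $R$. For $c\in\La$ we have $b_{1,0}(c)=\frac1{12}\overline{\langle g,e_c\rangle_w}=0$. For $r+s=2$ we have $b_{r,s}(0)=0$. So no term of \eqref{v} with $r\ge s$ falls under \eqref{exc}. The terms with $r<s$ are conjugates of those with $r>s$.

Let $S=\Delta\cup(\Z\cap[-K,K])$, which is a symmetric set. For each nonzero term with $r\ge s$,
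$$\Pi_S(e_{-c}Z_{r,s})=e_{-c}\Pi_{S+c}Z_{r,s},\qquad\sigma_{r,s}(S+c)=O(R^{-\delta}+R^{-\beta}).$$
Lemma \ref{gauss} now gives
\begin{equation}\label{small}
\|\Pi_Sv\|_\infty\to0,\qquad R^{\gamma'}\sup_m|\wh v(m)|\to0 .
\end{equation}

Define
$$w'=w+v-\Pi_Sv=w\,\rho(\cdot,h)-\Pi_Sv .$$
This is a real trigonometric polynomial with $\wh{w'}=\wh w$ on $S$. It is positive once $\|\Pi_Sv\|_\infty<\frac1{64}\min w$. So, with probability tending to $1$, it is admissible and satisfies (a). Since $v$ has degree $O(R)$, the second limit in \eqref{small} gives (b).

For (c), consider
$$\int g\bar h\,w'=\int gw\,\bar h\,\rho(x,h)\,dx-\int g\bar h\,\Pi_Sv .$$
The last integral tends to $0$, by \eqref{small} and $\|h\|_{L^2(\T)}\to1$. In the other one, expand $\bar\zeta\rho(x,\zeta)$ in Hermite polynomials. Its constant term is $a_{1,0}=\bar g/12$, which contributes $D/12$. The other terms contribute a fixed linear combination of coefficients $\wh Z_{r,s}(m)$ with $r+s\ge1$, and these tend to $0$ by Lemma \ref{gauss}. Hence $\langle g,h\rangle_{w'}\to D/12$.

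When $w'$ is admissible, $\|h\|_{w'}=\|h\|_{L^2(\T)}$, and $\|g\|_{w'}^2=D$ by (a). Since $h$ lies in the span of $E(\La)$, the squared norm of the residual of $g$ is at most $D-D^2/144+o(1)$. For large $R$, all the required properties therefore hold with positive probability.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th3}.}
Start with $w_0=1$, and list all pairs $(j,l)$ with $j\in\Z$ and $l\ge1$. To treat a pair, apply Lemma \ref{step} repeatedly to the current residual of $e_j$, until that residual has norm less than $1/l$. By (c) this takes finitely many steps.

This produces admissible densities $w_0,w_1,\ldots$. At the $i$-th step we use parameters $\gamma_i$ and $K_i$, where $\gamma_i\uparrow\alpha/2$ and $K_i\uparrow\infty$. We take $K_i$ so large that $[-K_i,K_i]$ contains the frequencies of $w_i$, and those of $|g|^2$ for every residual $g$ obtained so far.

Each Fourier coefficient is eventually constant, so $w_i$ converges weakly to a probability measure $\mu$ on $\T$. The system $E(\La)$ is orthonormal in $L^2(\mu)$. The norm of a residual does not change after it has been obtained, so every $e_j$ lies in the closed span of $E(\La)$. Thus $\La$ is a spectrum of $\mu$, and $\mu$ is singular continuous by Lemma \ref{nec}(ii).

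Each nonzero coefficient $\wh\mu(m)$ with $m\ne0$ is created in one step and never changed. By (b), $\wh\mu(m)=O(|m|^{-\gamma})$ on $\Z$ for every $\gamma<\alpha/2$. For real $\xi$, integrate the Fej\'er means of $e_{-\xi}{\bf 1}_{[0,1)}$ against $\mu$. They converge boundedly except at $0$, which is not an atom. Hence, for $|\xi|\ge2$,
$$|\wh\mu(\xi)|\le C\sum_m\frac{|\wh\mu(m)|}{1+|\xi-m|}\le C_\gamma|\xi|^{-\gamma}\log|\xi| .$$
This completes the proof. \qed

\section{Proof of Theorem \ref{th4}}

We treat the two parts together. In case (i) put $\eta=0$ and $\tau=\frac14$. In case (ii) put $\tau=\eta/2$. Let $\mathcal W$ be the set of continuous probability densities $w>0$ on $\R$ such that $\wh w$ has compact support and
\begin{equation}\label{schur}
\sum_{b\in\La\setminus\{a\}}|\wh w(a-b)|\le\eta\quad\text{for all }a\in\La .
\end{equation}
This set contains a multiple of $|\psi|^2*|\psi|^2$ whenever $\psi\ne0$ is a Schwartz function and $\wh\psi$ is supported near enough to $0$.

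For $w\in\mathcal W$, the Gram matrix $G=(\wh w(a-b))_{a,b\in\La}$ has only finitely many nonzero entries off the diagonal. Also $\|G-I\|\le\eta$ on $\ell^1$ and on $\ell^2$. The projection of an exponential polynomial $f$ onto the closed span of $E(\La)$ is therefore a finite sum $\sum x_ae_a$, and
\begin{equation}\label{l1}
\sum_a|x_a|\le2\sum_a|\langle f,e_a\rangle_w| .
\end{equation}

\begin{lem}\label{one}
Let $w\in\mathcal W$, and let $g$ be an exponential polynomial orthogonal to $E(\La)$ in $L^2(w)$. Suppose that $D=\|g\|_w^2\le1$ and $|g|\le M$, where $M\ge1$, and put $\ep=\tau/M$. For every $K$ there is $w'\in\mathcal W$ with $\wh{w'}=\wh w$ on $[-K,K]$, such that the residual $g'$ of $g$ in $L^2(w')$ satisfies
$$|g'|\le M+2\ep,\qquad\|g'\|_{w'}^2\le D-\ep^2D^2 .$$
\end{lem}

\begin{proof}
Put $\phi=gw$. Then $|\wh\phi|\le1$, and $\wh\phi=0$ on $\La$. Choose $L\ge K$ so that the Fourier transforms of $w$, $gw$, $g^2w$, $|g|^2w$ and $|g|^2gw$ are supported in $[-L,L]$. For a large $\la\in\La$, let
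$$w'=w\,(1+\ep\bar ge_\la+\ep ge_{-\la})\ge w/2 .$$
Then
\begin{equation}\label{diff}
\wh{w'}(t)-\wh w(t)=\ep\overline{\wh\phi(\la-t)}+\ep\wh\phi(\la+t).
\end{equation}
If $\la>2L$, the two terms have disjoint supports that miss $[-L,L]$.

In case (i), take $\la$ as in \eqref{free} with $R>2L+|\la_1|$. Let $t=a-b$ with $a,b\in\La$. The first term of \eqref{diff} can be nonzero only if $a=\la$, and then it equals $\ep\overline{\wh\phi(b)}=0$. The second term vanishes in the same way. So $w'\in\mathcal W$. Taking $b=\la_1$ in \eqref{free} also shows that $\la$ is the only point of $\La$ in $[\la-L,\la+L]$.

In case (ii), let $F$ be the finite set of points of $\La$ that have another point of $\La$ within distance $2L$. Let $b\in F$, $a\in\La$ and $t=a-b$. For large $\la$, the second term of \eqref{diff} vanishes because $\La$ is bounded below. The first can be nonzero only if $|a-\la|\le L+|b|$. This forces $a=\la$, and the term is again $\ep\overline{\wh\phi(b)}=0$. So the rows and columns of $G$ indexed by $F$ do not change. Every other row had no entries off the diagonal and acquires at most two, each of modulus at most $\ep\le\eta/2$. Hence $w'\in\mathcal W$. Here too, $\la$ is the only point of $\La$ in $[\la-L,\la+L]$.

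In both cases, for $a\in\La$ and large $\la$,
$$\langle g,e_a\rangle_{w'}=\ep\,\wh{|g|^2w}(a-\la)+\ep\,\wh{g^2w}(a+\la)=\begin{cases}\ep D,&a=\la,\\0,&a\ne\la,\end{cases}$$
and $\|g\|_{w'}^2=D$. So the projection of $g$ has norm at least $\ep D$. By \eqref{l1}, its supremum is at most $2\ep$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th4}.}
Fix $\xi\in\R$ and iterate Lemma \ref{one}, starting from the residual of $e_\xi$. The parameters satisfy $\ep_n=\tau/M_n$ and $M_{n+1}=M_n+2\ep_n$. Thus $M_{n+1}^2\le M_n^2+2$, and $\sum\ep_n^2=\infty$. Since $D_{n+1}\le D_n-\ep_n^2D_n^2$, it follows that $D_n\to0$.

Now treat all pairs $(\xi,l)$, with $\xi$ rational and $l\ge1$, as in the proof of Theorem \ref{th3}. On each bounded interval the functions $\wh{w_i}$ are eventually equal. By L\'evy's continuity theorem, their limit is the Fourier transform of a probability measure $\mu$. It satisfies \eqref{schur}, so its Gram matrix is within $\eta$ of the identity. The closed span of $E(\La)$ contains $e_\xi$ for all rational $\xi$, and hence is $L^2(\mu)$. Lemma \ref{nec}(ii) shows that $\mu$ is singular continuous. If $\La\subset\Z$, we may reduce $\mu$ modulo $1$.

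It remains to show that a free set is a tiling set. Partition $\R$ into intervals $I_1,I_2,\ldots$ shorter than the smallest gap of $\La$, and put $T_0=\emptyset$. Suppose that $T_n$ is a bounded Borel set whose $\La$-translates are disjoint and cover $I_1,\ldots,I_n$. Let $U=I_{n+1}\setminus(T_n+\La)$. Choose $\la$ as in \eqref{free}, with $T_n-U\subset[-R,R]$, and put $T_{n+1}=T_n\cup(U-\la)$.

The $\La$-translates of $U-\la$ are disjoint from each other. If $u-\la+a=t+b$ with $u\in U$, $t\in T_n$ and $a,b\in\La$, then \eqref{free} gives $a=\la$. So $u\in T_n+\La$, which is impossible. Thus the induction continues, and $\bigcup T_n$ is the required tile. \qed

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

\subsection{Perfect powers}
Let $k\ge3$. Besides Fermat's last theorem \cite{W} and the large sieve \cite{IK}, we use the following results.

\begin{itemize}
\item Heath-Brown \cite[Theorem 1]{HB}. For a fixed integer $c\ge1$, the equation $x_1^k\pm x_2^k\pm x_3^k=c$ has $O(X^{9/10+\ep})$ integer solutions with $\max|x_i|\le X$, apart from those in which one of the three signed terms equals $c$.
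\item Bombieri and Pila \cite{BP}. An absolutely irreducible plane curve of degree $k$ has $O_{k,\ep}(X^{1/k+\ep})$ integer points in a square of side $X$.
\item Hua's lemma \cite[Lemma 2.5]{V}. Let $J_m=\int_0^1|\sum_{x=1}^ne_{x^k}(t)|^m\,dt$. Then $J_4\ll n^{2+\ep}$ and $J_8\ll n^{5+\ep}$. Consequently $J_6\ll n^{7/2+\ep}$.
\end{itemize}

We shall use several times that if $0\le b<a$ and $d=a-b$, then
\begin{equation}\label{range}
a^k-b^k\le LN^k\quad\Longrightarrow\quad d\le L^{1/k}N\quad\text{and}\quad a\le(LN^k/d)^{1/(k-1)} .
\end{equation}

\begin{lem}\label{three}
Fix $c\in\Z$. There are $O(N^{0.995})$ integers $1\le n\le N$ such that $n^k-c=a^k-b^k$ for some integers $a,b\ge0$ with $a\ne n$.
\end{lem}

\begin{proof}
We may assume that $n^k>|c|$. Then $a>b$, and \eqref{range} applies with $L=2$. If $c=0$ there are no solutions, by Fermat's last theorem. Let $c\ne0$.

First suppose that $a\le N^{1.1}$. Apply Heath-Brown's theorem to $n^k+b^k-a^k=c$ if $c>0$, and to $a^k-n^k-b^k=|c|$ if $c<0$. The solutions it excludes have $n^k=c$, $a=n$ or $n=0$. So this range contributes $O(N^{0.99+\ep})$.

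Now suppose that $a>N^{1.1}$. Then $d=a-b\le d_0:=2N^{1-(k-1)/10}$.

Let $k\ge4$. For fixed $d$, the curve $x^k=(y+d)^k-y^k+c$ is absolutely irreducible, since the right side has degree $k-1$, which is prime to $k$. By \eqref{range} and the Bombieri--Pila bound, the number of solutions is
$$\ll\sum_{d\le d_0}(N^k/d)^{\frac1{k(k-1)}}N^\ep\ll N^{\frac1{k-1}+\ep}\,d_0^{\,1-\frac1{k(k-1)}} .$$
This is $O(N^{0.975+\ep})$ for $k=4$, and $O(N^{0.85+\ep})$ for $k\ge5$.

Let $k=3$, and fix $d\le2N^{0.8}$. Since $d\mid n^3-c$, the integer $n$ lies in one of $O(N^\ep)$ classes modulo $d$. In one such class write $n=n_0+dt$ with $0\le t\le N/d$. We have
$$4(n^3-c)=d\big(3(a+b)^2+d^2\big).$$
Let $\ell\equiv2\pmod3$ be a prime not dividing $2d$. Cubing is a bijection modulo $\ell$, so $t$ lies in at most $(\ell+1)/2$ classes modulo $\ell$. There are $\gg(N/d)^{1/2}/\log N$ such primes up to $(N/d)^{1/2}$. The large sieve leaves $O((N/d)^{1/2}\log N)$ values of $t$. Summing over the classes and over $d$ gives $O(N^{0.9+\ep})$.
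\end{proof}

\begin{lem}\label{powers}
For $k\ge3$, the set $\La_k$ is $\frac1k$-pseudorandom.
\end{lem}

\begin{proof}
Given $\beta<1/k$, fix $0<\theta\le1/(400k)$ with $\beta k\le1-2\theta$. For large $N$, choose a prime $p\in[N^\theta,2N^\theta]$ and put
$$n=\lfloor N/p\rfloor,\qquad B=\{(px)^k:1\le x\le n\},\qquad R=N^k .$$
Then $\#B\ge R^\beta$. We show that the left side of \eqref{PR} is $O(N^{-\theta/3})$. Write $j=r+s$.

If $j=1$ and $c\notin\La_k$, Lemma \ref{three} gives $\sigma_{1,0}(\Delta+c)\ll pN^{-0.005}$, which suffices.

Let $j\ge2$. The measure $\sigma_{r,s}$ is supported in $p^k\Z\cap[-jR,jR]$, and its $\ell^2$ norm satisfies $\|\sigma_{r,s}\|_2^2=n^{-2j}J_{2j}$. Let $\Sigma$ be the part of $\Delta+c$ in $p^k\Z\cap[-jR,jR]$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sigma_{r,s}(\Delta+c)\le\|\sigma_{r,s}\|_2\,(\#\Sigma)^{1/2}.
\end{equation}
Each element of $\Sigma$ other than $c$ has the form $c\pm(a^k-b^k)$, where $(a,b)$ satisfies \eqref{range} with $L=j+1$. There are $\ll\sum_{d\ll N}(N^k/d)^{1/(k-1)}\ll N^2$ such pairs.

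If $j\ge3$, then $\|\sigma_{r,s}\|_2^2\le n^{-6}J_6\ll n^{-5/2+\ep}$. So \eqref{CS} is $O(p^{5/4}N^{-1/4+\ep})$, which suffices.

Finally let $j=2$ and $c\ne0$. This is the case in which the prime is needed. Put $q=p^k$, so that $q\le N^{1/2}$ and $p\nmid2c$ for large $N$. The relevant pairs satisfy $a^k-b^k\equiv\mp c\pmod q$. One of $a,b$ must be a unit modulo $p$, and it has at most $k$ possible residues modulo $q$ once the other is fixed. So the congruence has $O(q)$ solutions modulo $q$.

In the coordinates $(d,b)$, the region \eqref{range} is covered by
$$\ll\sum_{0\le i\ll N/q}\bigg(1+\frac1q\Big(\frac{N^k}{iq+1}\Big)^{\frac1{k-1}}\bigg)\ll\frac{N^{3/2}}q+\frac{N^2}{q^2}\ll\frac{N^2}{q^2}$$
squares of side $q$. Hence $\#\Sigma\ll N^2/q$. As $\|\sigma_{r,s}\|_2\ll n^{-1+\ep}$, the bound \eqref{CS} is $O(N^\ep p^{1-k/2})=O(N^{\ep-\theta/2})$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
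For $k=1$, apply Lemma \ref{nec}(i) with $c=-1$. For $k=2$, apply it with $c=5$: each number $n^2-5$ is odd or divisible by $4$, and so is a difference of two squares.

Let $k\ge3$. Lemma \ref{three}, applied to all $|c|\le R$, shows that $\La_k$ is free. It is therefore a tiling set by Theorem \ref{th4}. Lemma \ref{powers} and Theorem \ref{th3} provide the measure. The exponent is optimal by Lemma \ref{nec}(iii). \qed

\medskip
Lemma \ref{three} also shows that the $k$-th powers of the primes form a free set for $k\ge3$. They too are a spectrum and a tiling set.

\subsection{Random sets}\

\noindent{\bf Proof of Theorem \ref{th2}.}
(i) Fix $t\ge1$. The events $\{n,n+t\in\La\}$ have probabilities at least $p_{n+t}^2$. They split into two independent families according to the parity of $\lfloor n/t\rfloor$. By the Borel--Cantelli lemma, $\Delta=\Z$ almost surely. Apply Lemma \ref{nec}(i) with $c=0$.

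(ii) Fix an integer $R$. Call $n>R$ bad if $n\in\La$ and \eqref{free} fails for $\la=n$. In a violating pair, either $b=n$ or the integers $n,a,b$ are distinct. So $n$ is bad with probability at most
$$p_n\sum_{|c|\le R}\Big(p_{2n+c}+\sum_{b\ge1}p_bp_{b+n+c}\Big)=o(p_n),$$
because $(p_n)\in\ell^2$. Put $P_N=\sum_{n\le N}p_n$. The expected number of bad $n\le N$ is $o(P_N)$, while $\#(\La\cap[1,N])/P_N\to1$ in probability. Hence almost surely some element $n>R$ of $\La$ is not bad. So $\La$ is almost surely free, and Theorem \ref{th4} applies.

(iii) Let $R$ run through the powers of $2$, and put $B=\La\cap(R/2,R]$. Almost surely $\#B\asymp R^\alpha$ for large $R$, and $\#(\La\cap[1,R])=O(R^\alpha)$. By Theorem \ref{th3} and Lemma \ref{nec}(iii), it is enough to verify \eqref{PR}.

Fix $r,s,c$ and put $j=r+s$, with $c\ne0$ if $j=2$. Tuples in $B^j$ with a repeated entry form a proportion $O(R^{-\alpha})$. For distinct integers $x_1,\ldots,x_j\in(R/2,R]$, put
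$$m=x_1+\cdots+x_r-x_{r+1}-\cdots-x_j-c .$$
Call the tuple bad if its entries lie in $\La$ and $m=a-b$ with $a,b\in\La$. When $j=1$ we ignore the representation with $a=x_1$, which occurs only if $c\in\La$.

Condition on $x_1,\ldots,x_j\in\La$, and put $p_n=0$ for $n\le0$. Distinguishing which of $a,b$ belong to the tuple, we bound the probability of being bad by
$${\bf 1}_{m=0}+{\bf 1}_{m\ne0}\sum_bp_bp_{b+|m|}+\sum_i(p_{x_i+m}+p_{x_i-m})+\sum_{i\ne l}{\bf 1}_{m=x_i-x_l},$$
where $p_{x_1-m}$ is omitted if $j=1$. Each term is $O((1+|\ell|)^{2\alpha-1})$, where $\ell$ is one of the affine forms $m$, $x_i\pm m$ and $m-x_i+x_l$.

Only one of the forms that occur can be constant, namely $m-x_1+x_2=-c$ when $r=s=1$. Its indicator vanishes because $c\ne0$. Every other term has average $O(R^{2\alpha-1})$ over the tuples. The expected number of bad tuples is thus $O(R^{j\alpha+2\alpha-1})$.

By Markov's inequality and the Borel--Cantelli lemma, the number of bad tuples is almost surely $O(R^{j\alpha+\alpha-1/2})$. There are countably many triples $(r,s,c)$, so \eqref{PR} holds with $\delta=\min(\alpha,\frac12-\alpha)$. \qed

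\section{Proof of Theorem \ref{th5} and Open Questions}

Let $A=\{-4^j:j\ge0\}$ and $S=A-A$. We use a theorem of Bonami \cite{B}: every trigonometric polynomial $P$ with frequencies in $S$ satisfies $\|P\|_4\le C\|P\|_2$. By H\"older's inequality it follows that $\|P\|_2\le C^2\|P\|_1$.

\medskip
\noindent{\bf Proof of Theorem \ref{th5}.}
We build an increasing sequence of finite sets $F$ of positive integers such that $(F-F)\cap S\subset\{0\}$. Each positive element of $S$ has the form $4^j-4^i$ and lies in $[3\cdot4^{j-1},4^j)$. Two operations preserve the condition on $F$.

First, if $m\in\Z$ is not in $A+F$, we add $m+4^j$ for a large $j$. If $m+4^j-b\in S$ for some $b\in F$, then $m-b=-4^i$ for some $i$. This would contradict $m\notin A+F$.

Second, if $t\ge1$ is not in $S$, we add $2\cdot4^j$ and $2\cdot4^j+t$ for a large $j$. Their distances to the old points lie in $(4^j,3\cdot4^j)$, and this interval misses $S$.

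Alternate these operations so that every $m$ and every $t$ is treated, and let $\La$ be the union of the sets $F$. Then $A\oplus\La=\Z$ and $\Z\setminus S\subset\Delta$.

Suppose that $\La$ is a spectrum of $\mu$. We may assume that $\mu$ is a measure on $\T$. Its Fourier coefficients vanish outside $S$. By Bonami's theorem its Fej\'er means are bounded in $L^2(\T)$, so $\mu$ is absolutely continuous. This contradicts Lemma \ref{nec}(ii). \qed

\medskip
The proof of Lemma \ref{powers} uses the homogeneity of $n^k$. Our constructions give no nontrivial upper bound for the dimension of the measure, and Theorem \ref{th4}(ii) needs gaps that tend to infinity. This leaves three questions.

\medskip
{\bf Qu 1:} Is $\{P(n):n\ge0\}$ a spectrum for every increasing integer polynomial $P$ of degree at least $3$?

{\bf Qu 2:} How small can the Hausdorff dimension of a measure with spectrum $\La_3$ be?

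{\bf Qu 3:} Do the primes give a Riesz basis of exponentials for some measure?

\begin{thebibliography}{99}
\bibitem{AFJ} L.-X. An, Y.-S. Fu and M.-X. Jiang, {\it Characterization on spectra of self-similar measures and the dual spectral set conjecture}, arXiv:2609.05830.
\bibitem{AL} L.-X. An and C.-K. Lai, {\it Arbitrarily sparse spectra for self-affine spectral measures}, arXiv:2006.13497.
\bibitem{ALZ} L.-X. An, Q. Li and M.-M. Zhang, {\it The generalized Fuglede's conjecture holds for a class of Cantor-Moran measures}, arXiv preprint, May 2024.
\bibitem{BP} E. Bombieri and J. Pila, {\it The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989), 337--357.
\bibitem{B} A. Bonami, {\it \'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970), 335--402.
\bibitem{DHL} X.-R. Dai, X.-G. He and C.-K. Lai, {\it Spectral property of Cantor measures with consecutive digits}, Adv. Math. 242 (2013), 187--208.
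\bibitem{EG} P. Erd\H os and R. L. Graham, {\it Old and New Problems and Results in Combinatorial Number Theory}, L'Enseignement Math\'ematique, Geneva, 1980.
\bibitem{F} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.
\bibitem{GL} J.-P. Gabardo and C.-K. Lai, {\it Spectral measures associated with the factorization of the Lebesgue measure on a set via convolution}, J. Fourier Anal. Appl. 20 (2014), 453--475.
\bibitem{HLL} X.-G. He, C.-K. Lai and K.-S. Lau, {\it Exponential spectra in $L^2(\mu)$}, Appl. Comput. Harmon. Anal. 34 (2013), 327--338.
\bibitem{HB} D. R. Heath-Brown, {\it Sums and differences of three $k$th powers}, J. Number Theory 129 (2009), 1579--1594.
\bibitem{ILLW} A. Iosevich, C.-K. Lai, B. Liu and E. Wyman, {\it Fourier frames for surface-carried measures}, Int. Math. Res. Not. (2022).
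\bibitem{IK} H. Iwaniec and E. Kowalski, {\it Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{J} S. Janson, {\it Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.
\bibitem{JP1} P. E. T. Jorgensen and S. Pedersen, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.
\bibitem{JP2} P. E. T. Jorgensen and S. Pedersen, {\it Spectral pairs in Cartesian coordinates}, J. Fourier Anal. Appl. 5 (1999), 285--302.
\bibitem{KM} M. N. Kolountzakis and M. Matolcsi, {\it Complex Hadamard matrices and the spectral set conjecture}, Collect. Math., Vol. Extra (2006), 281--291.
\bibitem{LSX} C.-K. Lai, R. Shi and Y.-H. Xie, {\it A new type of deterministic Salem sets and its spectrality}, arXiv:2609.22772.
\bibitem{LL} L. Li and B. Liu, {\it Fourier frames on Salem measures}, arXiv:2506.01280.
\bibitem{T} T. Tao, {\it Fuglede's conjecture is false in 5 and higher dimensions}, Math. Res. Lett. 11 (2004), 251--258.
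\bibitem{V} R. C. Vaughan, {\it The Hardy--Littlewood Method}, 2nd ed., Cambridge Univ. Press, 1997.
\bibitem{W} A. Wiles, {\it Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995), 443--551.
\bibitem{Z} T. Zhang, {\it Both directions of Fuglede's conjecture fail in dimension two}, arXiv:2607.15632.
\end{thebibliography}
\end{document}
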